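\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{On isomorphism types of infinitely generated arithmetic reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
The reflections in the roots of a Lorentzian lattice generate a Coxeter group, usually of infinite rank.
We prove that the anisotropic Lorentzian lattices of a given rank over a given totally real field yield only finitely many such groups up to abstract isomorphism.
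In particular, only finitely many groups occur as Weyl groups of projective K3 surfaces without elliptic fibrations.
We also show that the statement is false for isotropic lattices.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A \emph{Coxeter group} is a group $W$ presented by a set $S$ of involutions and by relations which prescribe the orders of the products of two of them.
The cardinality of $S$, which may be infinite, is called the rank.
The \emph{isomorphism problem} asks when two such presentations define the same abstract group.
In finite rank, its solution was recently completed by Fioravanti \cite{Fio}, who proved that the diagram twists of \cite{BMMN} account for all angle-compatible isomorphisms.

Coxeter groups of infinite rank cannot be avoided even in the study of finite rank.
For $I \subseteq S$, the reflections whose roots are orthogonal to those of $I$ generate a Coxeter group $W^{\perp I}$, the inner factor of the centralizer of $W_I$, and this group often has infinite rank.
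Nuida \cite{Nui} studied the finite irreducible components of $W^{\perp I}$, in order to recover the reflections of a Coxeter group of arbitrary rank from its group structure.

This paper concerns the isomorphism problem for the classical examples of infinite rank.
Let $L$ be an integral Lorentzian lattice over a totally real field $K$, and let $W(L)$ be the group generated by the reflections in its vectors of norm $2$.
This is a normal subgroup of an arithmetic group of hyperbolic isometries.
The class contains Conway's group \cite{Con} and the Weyl groups of projective K3 surfaces.
It is closed under passing to $W^{\perp I}$ when $W_I$ is finite, since $W(L)^{\perp I} = W(L \cap I^{\perp})$; see \cite{Bor,All} for applications of this operation.
By Nikulin's finiteness theorems \cite{Nik81,Nik96}, for a fixed field and a fixed rank $n \geq 3$, the group $W(L)$ has finite covolume for only finitely many $L$.
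For the other lattices it is trivial or has infinite rank.
These lattices belong to infinitely many commensurability classes, and Mostow rigidity might suggest that their reflection groups are just as varied.
We show that the opposite is true.
\begin{quote}
\textbf{Main Theorem (in a special case).}
Let $K \neq \mathbb{Q}$ be a totally real field and let $n \geq 1$.
As $L$ runs over all Lorentzian lattices of rank $n$ over $K$, the groups $W(L)$ fall into finitely many isomorphism classes.
\end{quote}
The full statement (Theorem \ref{thm:main}) allows the norms of the roots to vary in any finite set, and includes the anisotropic lattices over $\mathbb{Q}$.
Anisotropy, which is automatic for $K \neq \mathbb{Q}$, cannot be omitted.

The proof has three steps.
First, when the discriminant of $L$ is large, $W(L)$ is assembled along trees from the reflection groups of sublattices of bounded discriminant, which we call pieces.
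Secondly, although the number of orbits of pieces is unbounded, strong approximation shows that the possible ways of enlarging a piece are governed by a bounded amount of data.
Thirdly, if two lattices have the same data, we match their trees by an infinite sequence of twists.
The elements used for twisting are supplied by the normalizers of finite parabolic subgroups.
The resulting isomorphism preserves reflections, but it is not claimed to preserve a set of Coxeter generators.

The closest earlier results known to us are the finiteness theorems for reflective and quasi-reflective lattices \cite{Nik81,Nik96,Nik07,ABSW}.
They bound the number of lattices whose reflection groups are large, and do not describe the remaining groups; for finitely generated subgroups of the latter, see \cite{BK}.
Several of our tools have well-known models.
Arguments with the mirrors near a point appear in Nikulin's work and in \cite{FH}.
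Our trees are visual decompositions in the sense of \cite{MT}, obtained as for chordal graphs (cf.\ \cite{RT}).
The quadratic extensions in Section \ref{sec:types} are those of the theory of representations by spinor genera \cite{Hsi}.

Section \ref{sec:lattices} fixes the notation and gives some volume estimates.
Section \ref{sec:known} recalls the results that we quote, and Section \ref{sec:main} states the main results.
The geometric part of the proof is in Section \ref{sec:geometry}, and the isomorphisms are constructed in Section \ref{sec:iso}.
Section \ref{sec:counter} gives a counterexample in the isotropic case.

\section{Lattices and their reflection groups}
\label{sec:lattices}

\subsection{Basic notions}

Let $K \subseteq \mathbb{R}$ be a totally real number field with ring of integers $\OO$.
A \emph{lattice} is a finitely generated torsion-free $\OO$-module $L$ with a nondegenerate symmetric $\OO$-valued bilinear form, positive definite at every real place other than the given one.
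It is \emph{definite} if the form is also positive definite at the given place, and \emph{Lorentzian} if its signature there is $(n-1,1)$, where $n$ is the rank.
It is \emph{anisotropic} if $(v,v) \neq 0$ for all $v \neq 0$.
A sublattice $M$ is \emph{primitive} if $M = L \cap KM$.

Let $L$ be Lorentzian and put $V = KL$.
We choose a sheet $\HH$ of the hyperboloid $(x,x) = -1$ in $V \otimes_K \mathbb{R}$.
The group $O^+(L)$ of isometries of $L$ preserving $\HH$ acts properly on this hyperbolic space, and the action is cocompact if $L$ is anisotropic \cite{BHC}.

We fix a finite set $\mathcal{N}$ of totally positive elements of $\OO$.
For $(\alpha,\alpha) \neq 0$, put $s_\alpha(v) = v - 2(v,\alpha)\alpha/(\alpha,\alpha)$.
A \emph{root} is a vector $\alpha \in L$ such that $(\alpha,\alpha) \in \mathcal{N}$ and $s_\alpha L = L$, and such that no shorter vector of $L \cap K\alpha$ has these two properties.
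When $\mathcal{N} = \{2\}$, the roots are all the vectors of norm $2$.
The \emph{mirror} of $\alpha$ is $H_\alpha = \HH \cap \alpha^{\perp}$.
Let $W = W(L)$ be the group generated by the reflections in all roots, and for a sublattice $M$, let $W_M$ be generated by the reflections in the roots lying in $M$.

The following facts are found in \cite{Vin}.
Let $P$ be a closed chamber of $W$, and let $S$ be the set of roots of its walls, with signs chosen so that $(\alpha,x) \leq 0$ for $x \in P$.
Distinct elements of $S$ have nonpositive product, and their reflections are Coxeter generators of $W$.
For $I \subseteq S$, the parabolic subgroup $W_I$ is finite if and only if $I$ spans a definite lattice.
In this case $I$ is linearly independent, and the reflections in $W_I$ are those in the roots lying in $KI$.
The stabilizer in $W$ of any point of $\HH$ is conjugate to such a $W_I$.

\subsection{Volumes}

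Until the end of Section \ref{sec:iso}, $L$ is an anisotropic Lorentzian lattice of rank $n$.
A \emph{constant}, or a \emph{bounded} quantity, has a bound depending only on $K$, $\mathcal{N}$ and $n$.

Every sublattice $M$ is nondegenerate, and hence definite or Lorentzian.
Put $Z_M = \HH \cap M^{\perp}$ in the first case and $Z_M = \HH \cap \mathbb{R}M$ in the second.
The mirror of any root in $M$ meets $Z_M$.
Let $D(M)^2$ be the absolute value of the determinant of the form $\Tr_{K/\mathbb{Q}}(\,,\,)$ on the $\mathbb{Z}$-module $M$, with $D(M) > 0$.
Each $x \in \HH$ defines a Euclidean norm on $L \otimes_{\mathbb{Z}} \mathbb{R}$ by
\[
|v|_x^2 = \Tr(v,v) + 2(v,x)^2 .
\]
All conjugates of $(v,w)$ have absolute value at most $|v|_x|w|_x$.
By anisotropy, $|v|_x \geq 1$ for all nonzero $v \in L$.
Let $\vol_x(M)$ be the covolume of $M$ in $M \otimes_{\mathbb{Z}} \mathbb{R}$ for this norm.

\begin{lem}
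\label{lem:vol}
There are constants $c \geq 1$ and $\varepsilon > 0$ for which the following hold.
\begin{enumerate}
\item $D(M) \leq \vol_x(M) \leq D(M)e^{d(x,Z_M)}$.
\item $\vol_x(M+M') \leq c \vol_x(M)\vol_x(M')$.
\item If $\vol_x(M)$ is bounded, then $M$ has a $\mathbb{Z}$-basis of vectors of bounded norm $|\cdot|_x$.
Given a bound on $D(M)$, there are finitely many possibilities for $M$ up to isometry.
\item If $M \subseteq M'$ and $x \in Z_M$, then $\vol_x(M' \cap M^{\perp}) \leq D(M)\vol_x(M')$.
\item Any set of roots $\alpha$ with $|(\alpha,x)| \leq \varepsilon$ spans a definite lattice $M$ with $d(x,Z_M) < 1$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $x_M$ be the orthogonal projection of $x$ to $\mathbb{R}M$, and put $d = d(x,Z_M)$.
Then $(x_M,x_M)$ equals $\sinh^2 d$ if $M$ is definite, and $-\cosh^2 d$ otherwise.
The formula for a rank one perturbation of a determinant gives
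\[
\vol_x(M)^2 = D(M)^2\,|1 + 2(x_M,x_M)| = D(M)^2\cosh 2d ,
\]
which proves (1).
By Minkowski's theorem, the volumes of all sublattices are bounded away from zero.
Hence (2) follows from the inequality $\vol_x(M+M')\vol_x(M \cap M') \leq \vol_x(M)\vol_x(M')$.

The first part of (3) follows from Minkowski's second theorem.
For the second part, take $x \in Z_M$.
The Gram matrix of the basis, which determines $M$, then consists of elements of $\OO$ with bounded conjugates.

In (4), the lattices $M$ and $M' \cap M^{\perp}$ are orthogonal for $|\cdot|_x$, and their sum has index at most $D(M)^2$ in $M'$.
Since $\vol_x(M) = D(M)$, the claim follows.

For (5), take $\varepsilon \leq 1$ and choose a basis $\alpha_1,\dots,\alpha_k$ of $KM$ among the given roots.
The norms $|\alpha_i|_x$ are bounded, so there are finitely many possibilities for the invertible Gram matrix $\Gamma$.
We have $(x_M,x_M) = b^{\mathrm{T}}\Gamma^{-1}b$, where $b_i = (\alpha_i,x)$.
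This has absolute value less than $1$ if $\varepsilon$ is small, which proves (5).
\end{proof}

\begin{lem}
\label{lem:thick}
Let $m \geq 2$ and $r > 0$.
If $N$ is an anisotropic Lorentzian lattice of rank $m$ and $D(N)$ is sufficiently large, then the hyperbolic space of $N$ has a point $y$ with $|v|_y > r$ for all nonzero $v \in N$.
\end{lem}
\begin{proof}
Suppose that $N_i$ are counterexamples with $D(N_i) \to \infty$.
Identify the spaces $N_i \otimes_{\mathbb{Z}} \mathbb{R}$ with each other by isometries at each real place.
The subgroups $N_i$ are uniformly discrete, so a subsequence converges to a discrete $\OO$-module $N$.
Since the covolumes tend to infinity, $N$ has rank less than $m$.
Along convergent sequences of vectors the products are eventually constant, so $N$ is an anisotropic lattice.
It suffices to find $y$ with $|v|_y > r$ for all nonzero $v \in N$, since the same then holds for some $N_i$.

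If $N$ is definite, only finitely many nonzero $v$ satisfy $\Tr(v,v) \leq r^2$, and a distant point $y$ on a generic ray satisfies $|(v,y)| > r$ for all of them.
If $N$ is Lorentzian, choose $x \in Z_N$ orthogonal to no nonzero vector of $N$.
Let $y$ be at distance $t$ from $x$ on a geodesic perpendicular to the proper subspace $Z_N$.
Then $(v,y) = (v,x)\cosh t$ for $v \in N$.
Hence $|v|_y \geq |v|_x$, and the finitely many nonzero $v$ with $|v|_x \leq r$ satisfy $|v|_y > r$ for large $t$.
\end{proof}

\section{Known properties of parabolic subgroups and spinor norms}
\label{sec:known}

We use two facts on Coxeter groups of arbitrary rank.
The first is standard.
The second is due to Deodhar \cite{Deo}, and underlies the descriptions of normalizers and centralizers in \cite{BH} and \cite[Section 3]{Nui}.

\begin{prop}
\label{prop:cox}
Let $I,J \subseteq S$ and $w \in W$.
\begin{enumerate}
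\item If $wW_Iw^{-1} \subseteq W_J$, then $wW_Iw^{-1}$ is conjugate in $W_J$ to $W_{J'}$ for some $J' \subseteq J$.
\item If $W_I$ is finite and $wW_Iw^{-1} = W_J$, then there are subsets $I = I_0,\dots,I_k = J$ of size $|I|$ and subsets $T_i \supseteq I_{i-1} \cup I_i$ of size $|I|+1$, such that each $W_{T_i}$ is finite and $w \in W_{T_k}\cdots W_{T_1}W_I$.
\end{enumerate}
\end{prop}

Let $\theta$ be the spinor norm, with $\theta(s_v) = (v,v)$ modulo squares.
An isometry of $V$ preserves $\HH$ if and only if its spinor norm is totally positive.
We write $\mathbb{A}$ and $\mathbb{A}_f$ for the adeles and the finite adeles of $K$, and regard a finite idele as an idele with archimedean components $1$.

\begin{prop}[{see \cite[\S\S 65, 91, 92, 101, 104]{OM}}]
\label{prop:spin}
Let $U$ be a nondegenerate quadratic space over $K$.
\begin{enumerate}
\item If $\dim U \geq 3$, then $\theta(SO(U))$ consists of the elements positive at every place where $U$ is definite, and $\theta(SO(U_{\mathbb{A}_f})) = \mathbb{A}_f^{\times}$.
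\item (Strong approximation.)
If $\dim U \geq 3$ and $U$ is indefinite at some real place, then the kernel of $\theta$ on $SO(U)$ is dense in the kernel of $\theta$ on $SO(U_{\mathbb{A}_f})$.
\item If $U$ is an anisotropic plane and $E = K(\sqrt{-\det U})$, then $\theta(SO(U_{\mathbb{A}_f}))$ is the group of norms of finite ideles of $E$.
The group $K^{\times}N_{E/K}(\mathbb{A}_E^{\times})$ has index $2$ in $\mathbb{A}^{\times}$.
\item At a prime $\pp \nmid 2$, lattices over $\OO_\pp$ have orthogonal bases and satisfy cancellation.
If $N_\pp$ has a Jordan component of rank at least $2$, then $\theta(SO(N_\pp)) \supseteq \OO_\pp^{\times}$.
\end{enumerate}
\end{prop}

\section{Main results}
\label{sec:main}

\begin{thm}
\label{thm:main}
Fix $K$, $\mathcal{N}$ and $n$.
The anisotropic Lorentzian lattices of rank $n$ can be divided into finitely many classes so that, for $L$ and $L'$ in the same class, there is an isomorphism $W(L) \to W(L')$ mapping the reflections onto the reflections.
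\end{thm}

\begin{cor}
\label{cor:K3}
Up to isomorphism, only finitely many groups occur as Weyl groups of complex projective K3 surfaces without elliptic fibrations.
\end{cor}
\begin{proof}
The Picard lattice, with the sign of the form reversed, is Lorentzian of rank at most $20$.
It is anisotropic if and only if the surface has no elliptic fibration, where no section is required \cite{PS}.
Apply Theorem \ref{thm:main} with $K = \mathbb{Q}$ and $\mathcal{N} = \{2\}$.
\end{proof}

The proof also describes the groups.

\begin{thm}
\label{thm:structure}
Fix $K$, $\mathcal{N}$ and $n \geq 3$.
There is a finite list of Coxeter groups such that the following holds for all but finitely many anisotropic Lorentzian lattices $L$ of rank $n$.
The group $W(L)$ is obtained from copies of groups in the list by forming, $n-1$ times in succession, tree products with finite edge groups.
Moreover, $W(L)$ is trivial or is a free product of infinitely many nontrivial groups.
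\end{thm}

The list cannot in general consist of finite groups.
Indeed, for $K \neq \mathbb{Q}$, any cocompact group $W(M)$ is contained in $W(M \oplus \langle d \rangle)$ for all totally positive $d \in \OO$.
We do not make the number of classes in Theorem \ref{thm:main} explicit, and we make no claim when the norms of the roots are unrestricted.

For $n \leq 2$ the group $W(L)$ is trivial, of order two, or infinite dihedral.
We therefore assume $n \geq 3$ from now on.

\section{Proof of Theorem \ref{thm:main}: Geometric properties}
\label{sec:geometry}

\subsection{Pieces}

We will use the fact that a convex subset of $\HH$ at distance $d > 0$ from a point has angular diameter at most $4e^{-d}$, seen from that point.

\begin{lem}
\label{lem:dip}
There is a constant $\rho > 0$ with the following property.
Let $o \in \HH$, let $Z$ be a totally geodesic subspace, let $x$ be its point nearest to $o$, and put $h = d(o,x)$.
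Let $B$ be a nonempty set of roots.
Suppose that, for each $\beta \in B$, the mirror $H_\beta$ meets both $Z$ and a closed convex set $Y_\beta$ with $d(x,Y_\beta) \geq \rho$ and $d(o,Y_\beta) \leq h+1$.
Then $B$ spans a definite lattice $M$ with $d(o,Z_M) < h$.
\end{lem}
\begin{proof}
Let $z_0$ be the point of $Y_\beta$ nearest to $o$.
Since $d(x,o) + d(x,z_0) - d(o,z_0) \geq \rho - 1$, the segment $[o,z_0]$ is at distance at least $(\rho-1)/2$ from $x$.
In particular $h \geq (\rho-1)/2$.
We use the Klein model centred at $x$, in which a vector $v$ in the unit ball of $x^{\perp}$ represents the point proportional to $x+v$.
Let $u$ be the unit vector pointing to $o$, and let $w$ and $z$ represent points of $H_\beta \cap Z$ and $H_\beta \cap Y_\beta$.
Then $w \perp u$.
The bounds on the angular diameters of $[o,z_0]$ and $Y_\beta$ give $|z-u| \leq \delta$, where $\delta$ depends only on $\rho$ and tends to $0$ as $\rho \to \infty$.
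We take $\rho$ so large that $|w+z| \leq \sqrt{2} + \delta \leq 3/2$.

Put $a = (\beta,x)$ and let $b$ be the projection of $\beta$ to $x^{\perp}$, so that $|b|^2 = (\beta,\beta) + a^2$.
From $a + (b,w) = a + (b,z) = 0$ we get $|a| \leq \frac{3}{4}|b|$.
Hence $|a|$ and $|b|$ are at most a constant $C$, and $|(\beta,x+u)| = |(b,u-z)| \leq C\delta$.
The point at distance $t$ from $x$ in the direction $u$ is $y = e^{-t}x + (\sinh t)(x+u)$, so
\[
|(\beta,y)| \leq C(e^{-t} + \delta\sinh t) .
\]
Choose first $t \geq 1$, and then $\rho \geq 2t+1$, so that the right-hand side is at most $\varepsilon$.
Then $y \in [x,o]$, and Lemma \ref{lem:vol}(5) shows that $M$ is definite and $d(o,Z_M) < h - t + 1 \leq h$.
\end{proof}

Say that a sublattice $M$ is \emph{rooted} if it is primitive and $KM$ is spanned by roots.
By Lemma \ref{lem:vol}(2), applied at a point of $Z_M$, there is a constant $C_0 \geq 1$ with $D(M) \leq C_0$ for all definite rooted $M$.
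Put $C_{k+1} = c\,e^{\rho}C_k^2$.

\begin{defn}
A rooted sublattice $M$ of rank $k$ is \emph{small} if $D(M) \leq C_k$.
A \emph{piece} is a definite rooted sublattice (possibly zero), or a Lorentzian sublattice which is maximal among the small ones.
A \emph{cell} is a set of roots contained in a piece.
\end{defn}

Every small sublattice lies in a piece, and a piece properly contained in another is definite.
By Lemma \ref{lem:vol}(3), we may assume in both theorems that $D(L)$ exceeds any given constant.
In particular we assume $D(L) > C_n$, so that all pieces have rank less than $n$.

\begin{lem}
\label{lem:sum}
If $M$ and $M'$ are small and $d(Z_M,Z_{M'}) \leq \rho$, then $L \cap K(M+M')$ is small.
\end{lem}
\begin{proof}
We may assume that neither lattice contains the other.
If $k$ is the larger of their ranks, the sum has rank at least $k+1$.
Its value of $D$ is at most $c\,e^{\rho}C_k^2$ by Lemma \ref{lem:vol}(1),(2).
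\end{proof}

This has two consequences.
First, if $M$ is a Lorentzian piece, the mirrors meeting $Z_M$ are exactly those of the roots in $M$.
Secondly, every cell $B$ lies in a smallest piece $[B]$.
If $B$ spans a definite lattice, then $[B] = L \cap KB$.
Otherwise only one piece contains $B$, because the subspaces $Z_M$ of any two such pieces meet.

\subsection{A key lemma}

Fix $o \in \HH$, and put $h(B) = d(o,Z_{[B]})$ for a cell $B$.
Call a root $\beta \in B$ \emph{low in $B$} if one of the following holds:
\begin{itemize}
\item $d(o,H_\beta) \leq h(B) - \rho$;
\item $\beta$ lies in a cell $B'$ such that $h(B') \leq h(B) + 1$ and $B \cup B'$ is not a cell.
\end{itemize}

\begin{lem}
\label{lem:key}
Every nonempty cell $B$ contains a root which is not low in $B$.
\end{lem}
\begin{proof}
Otherwise Lemma \ref{lem:dip} applies with $Z = Z_{[B]}$.
In the first case above, take for $Y_\beta$ the point of $H_\beta$ nearest to $o$.
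In the second, take $Y_\beta = Z_{[B']}$, whose distance from $Z$ exceeds $\rho$ by Lemma \ref{lem:sum}.
We conclude that $[B]$ is definite and $h(B) < h(B)$, which is absurd.
\end{proof}

\begin{lem}
\label{lem:join}
For every finite set $\Omega$ of roots, there is a finite tree whose vertices are labelled by cells contained in $\Omega$, such that the vertices whose labels contain any given cell $B \subseteq \Omega$ span a nonempty subtree.
\end{lem}
\begin{proof}
We use induction on $|\Omega|$, the empty case being trivial.
Among the maximal cells contained in $\Omega$, choose $B$ with $h(B)$ largest, and let $\beta \in B$ be not low.
Then $\beta$ lies in no other maximal cell.
Take a tree for $\Omega \smallsetminus \{\beta\}$, and attach a new vertex labelled $B$ to a vertex whose label contains $B \smallsetminus \{\beta\}$.
\end{proof}

For a definite piece $F$, let $\mathcal{G}_F$ be the following graph.
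Its vertices are the roots $\alpha \notin F$ such that $F \cup \{\alpha\}$ lies in a piece, and $\alpha$ is adjacent to $\beta$ if $F \cup \{\alpha,\beta\}$ lies in a piece.

\begin{lem}
\label{lem:shadow}
Suppose that $D(L)$ exceeds a suitable constant, and let $F$ be a definite piece of rank at most $n-3$.
Then there is a point $o \in Z_F$, lying on no mirror $H_\alpha$ with $\alpha \notin F$, from which the union of the mirrors of any connected component of $\mathcal{G}_F$ has angular diameter less than $1$.
\end{lem}
\begin{proof}
Let $R > \rho$ be a constant to be chosen below.
The lattice $N = L \cap F^{\perp}$ has hyperbolic space $Z_F$, and $D(N) \geq D(L)/C_0$.
Suppose that $o \in Z_F$ is within distance $R$ of $Z_M$ for a piece $M \supsetneq F$, or of $H_\alpha$ for a root $\alpha \notin F$; in the latter case put $M = F + \OO\alpha$.
By Lemma \ref{lem:vol}, $\vol_o(M)$ is bounded, and hence $M \cap N$ contains a nonzero vector of bounded norm $|\cdot|_o$.
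By Lemma \ref{lem:thick}, we can therefore choose $o \in Z_F$ at distance more than $R$ from all these $Z_M$ and $H_\alpha$.

Let $\alpha_0,\dots,\alpha_m$ be a shortest path between two distinct vertices of $\mathcal{G}_F$.
Let $B_i$ consist of $\alpha_{i-1}$, $\alpha_i$ and the roots in $F$, and put $h_i = h(B_i) > R$.
The set $B_i \cup B_{i+1}$ is not a cell, and the roots in $F$ are low in every $B_i$.
Choose $l$ with $h_l$ minimal.
If $i > l$ and $h_{i-1} \leq h_i$, then $\alpha_{i-1}$ is low in $B_i$, so $\alpha_i$ is not, by Lemma \ref{lem:key}.
Thus $d(o,H_{\alpha_i}) > h_i - \rho$, and $h_{i+1} > h_i + 1$ if $i < m$.
By induction,
\[
h_i > R + (i-l-1) \quad\text{and}\quad d(o,H_{\alpha_i}) > R - \rho + (i-l-1) \qquad (i > l) .
\]
Symmetric estimates hold on the other side of $B_l$.
Consecutive terms of the sequence of convex sets $H_{\alpha_0},Z_{[B_1]},H_{\alpha_1},\dots,H_{\alpha_m}$ meet, and the sum of their angular diameters is at most an absolute constant times $e^{\rho-R}$.
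Choose $R$ so that this is at most $1/2$.
\end{proof}

We assume from now on that $D(L)$ is large enough for Lemma \ref{lem:shadow}.

\subsection{Decompositions along trees}

A piece $M$ is \emph{standard} if $W_M = W_{S \cap M}$.

\begin{lem}
\label{lem:standard}
\begin{enumerate}
\item Every piece has a standard $W$-translate.
Every piece contained in a standard piece $M$ has a standard $W_M$-translate.
\item If $M$ is a Lorentzian piece, $w \in W$, and both $M$ and $wM$ are standard, then $w \in W_M$.
\item If $B \subseteq S$ is a cell, then $[B]$ is standard.
\end{enumerate}
\end{lem}
\begin{proof}
For a definite piece $M$, the group $W_M$ is the stabilizer of a generic point of $Z_M$.
The claims on definite pieces thus follow from Section \ref{sec:lattices} and Proposition \ref{prop:cox}(1).

Let $M$ be a Lorentzian piece.
The mirrors meeting $Z_M$ are those of $W_M$, and they are perpendicular to $Z_M$.
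Hence the chambers of $W$ meeting $Z_M$ correspond bijectively to the chambers of $W_M$ in $Z_M$, and $M$ is standard if $P$ meets $Z_M$.
This proves (1).

Next suppose that a finite set $B \subseteq S \cap M$ spans a Lorentzian lattice.
The least eigenvalue of its Gram matrix is negative, and has a nonnegative eigenvector $(c_\alpha)$ by the Perron--Frobenius theorem.
The vector $v = \sum c_\alpha\alpha$ satisfies $(v,v) < 0$, $(v,P) \leq 0$, and $(v,\beta) \leq 0$ for all $\beta \in S$.
So a positive multiple of $v$ lies in $P \cap Z_M$.
This proves (3).
It also shows that, in (2), both $P$ and $w^{-1}P$ meet $Z_M$, whence $w \in W_M$.
\end{proof}

Consider the graph whose vertices are the pieces of rank at least $r$, with an edge for each proper inclusion.
Its connected components are called \emph{$r$-blocks}.
The components of the subgraph spanned by the standard pieces are called \emph{standard $r$-components}.
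For a set $\mathcal{C}$ of pieces, let $W_{\mathcal{C}}$ be generated by the $W_M$ with $M \in \mathcal{C}$.
There is only one $0$-block, and its group is $W$.

\begin{lem}
\label{lem:block}
Let $\mathcal{C}$ be a standard $r$-component.
If $M \in \mathcal{C}$, $w \in W$ and $wM$ is standard, then $wM \in \mathcal{C}$ and $w \in W_{\mathcal{C}}$.
The $r$-block containing $\mathcal{C}$ is $W_{\mathcal{C}} \cdot \mathcal{C}$, and its group is $W_{\mathcal{C}}$.
Hence the $W$-orbits of $r$-blocks correspond bijectively to the standard $r$-components.
\end{lem}
\begin{proof}
The first claim follows from Lemma \ref{lem:standard}(2) and Proposition \ref{prop:cox}(2).
Each generating reflection of $W_{\mathcal{C}}$ preserves a member of $\mathcal{C}$, so $W_{\mathcal{C}} \cdot \mathcal{C}$ lies in one block.
It remains to show that it contains every neighbour $G$ of a piece $M \in \mathcal{C}$.
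By Lemma \ref{lem:standard}(1), there is $w \in W$ for which $wG$ and $wM$ are both standard.
The first claim then gives $w \in W_{\mathcal{C}}$ and $wG \in \mathcal{C}$.
\end{proof}

For a standard $r$-component $\mathcal{C}$, define a bipartite graph $T(\mathcal{C})$ as follows.
Its vertices are the pieces $F \in \mathcal{C}$ of rank $r$ and the standard $(r+1)$-components $\mathcal{D} \subseteq \mathcal{C}$.
We join $F$ to $\mathcal{D}$ if $F$ lies in a member of $\mathcal{D}$.

\begin{prop}
\label{prop:tree}
\begin{enumerate}
\item If two members of $\mathcal{C}$ contain a finite set $B \subseteq S$, they are joined by a path in $\mathcal{C}$ all of whose members contain $B$.
\item $T(\mathcal{C})$ is a tree, and $W_{\mathcal{C}}$ is the tree product of the groups $W_F$ and $W_{\mathcal{D}}$ with edge groups $W_F$.
\end{enumerate}
\end{prop}
\begin{proof}
Each argument below involves finitely many standard pieces and elements of $S$.
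We choose a finite $\Omega \subseteq S$ containing these elements and a spanning set of $KM$ for each of these pieces $M$, and take a tree $J$ as in Lemma \ref{lem:join}.
Label each edge of $J$ by the intersection of the labels of its ends.
To each vertex or edge with label $B'$ we attach the standard piece $[B']$.
Let $J_B$ be the subtree belonging to a cell $B$, and put $J_M = J_{\Omega \cap M}$.
All pieces attached to $J_M$ contain $M$, and $J_{M'} \subseteq J_M$ if $M \subseteq M'$.
Thus, for a path in a standard component, the union of the subtrees of its members is a subtree $J'$ whose attached pieces all lie in that component.

For (1), take any path in $\mathcal{C}$ between the two members $M$ and $M'$.
A geodesic of $J$ from $J_M$ to $J_{M'}$ lies in $J' \cap J_B$, and its attached pieces give the required path.

The graph $T(\mathcal{C})$ is connected.
Suppose that $F_1,\mathcal{D}_1,\dots,F_m,\mathcal{D}_m$ is an embedded cycle, with $m \geq 2$.
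For each $i$ modulo $m$, there is a path in $J$ from $J_{F_i}$ to $J_{F_{i+1}}$ whose attached pieces lie in $\mathcal{D}_i$.
Join these paths by geodesics in the subtrees $J_{F_i}$ to form a closed walk.
Since $\mathcal{D}_m \neq \mathcal{D}_1$, some edge of the geodesic in $J_{F_1}$ has an attached piece of rank $r$, which must be $F_1$.
Outside this geodesic, every edge of the walk has an attached piece which has rank greater than $r$ or contains some $F_i \neq F_1$.
So the closed walk uses an edge exactly once, which is impossible in a tree.

The Coxeter generators of $W_{\mathcal{C}}$ are given by the elements of $S$ lying in members of $\mathcal{C}$.
By (1), the vertices of $T(\mathcal{C})$ in which a given generator occurs span a subtree.
Let $\alpha$ and $\beta$ be two such elements with $s_\alpha s_\beta$ of finite order, so that $\{\alpha,\beta\}$ is a cell.
Take a path in $\mathcal{C}$ from a member containing $\alpha$ to a member containing $\beta$.
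The subtrees $J'$, $J_{\{\alpha\}}$ and $J_{\{\beta\}}$ meet pairwise, and so have a common vertex.
Hence $\alpha$ and $\beta$ lie in a common member of $\mathcal{C}$.
The Coxeter presentation of $W_{\mathcal{C}}$ is therefore a presentation of the tree product.
\end{proof}

\subsection{Abundance of blocks}

For a definite piece $F$, let $\Gamma_F$ be its pointwise stabilizer in $O^+(L)$.
It induces a subgroup of finite index of $O^+(L \cap F^{\perp})$, and so acts cocompactly on $Z_F$.

\begin{prop}
\label{prop:many}
Let $F$ be a definite piece of rank $r \leq n-3$, contained in a member of an $(r+1)$-block $\mathfrak{D}$.
Then the blocks $\gamma\mathfrak{D}$ with $\gamma \in \Gamma_F$ lie in infinitely many $W$-orbits.
\end{prop}
\begin{proof}
Choose $o$ as in Lemma \ref{lem:shadow}.
After translating by $W$, we may assume that $o \in P$, so that $F$ is standard.
The mirrors of the roots outside $F$ cut $Z_F$ into a locally finite family of regions, and $o$ is an interior point of the region $X = P \cap Z_F$.
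The stabilizer $\Lambda$ of $X$ in $\Gamma_F$ acts cocompactly on $X$.
It preserves $P$, since it fixes the roots in $F$.

Suppose that the claim is false.
Let $\mathcal{D}$ be the standard component corresponding to the orbit of $\mathfrak{D}$.
Then $\mathcal{D}$ is preserved by a subgroup $\Lambda_0$ of finite index in $\Lambda$.
By Lemma \ref{lem:block}, $F$ and $\mathcal{D}$ are vertices of the same tree $T(\mathcal{C})$.
So $\Lambda_0$ fixes the neighbour $\mathcal{D}_1$ of $F$ in the direction of $\mathcal{D}$.
Choose a member of $\mathcal{D}_1$ containing $F$, and a root $\alpha \notin F$ in it.
By Proposition \ref{prop:tree}(1), applied to $\mathcal{D}_1$ and $S \cap F$, the orbit $\Lambda_0\alpha$ lies in one component of $\mathcal{G}_F$.

The set $X$ lies within finite distance of the union of the mirrors $\Lambda_0 H_\alpha$.
Therefore every ray from $o$ contained in $X$ makes an angle at most $1$ with a fixed direction pointing to $H_\alpha$.
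Consider the directions at $o$ tangent to $Z_F$ which make an angle greater than $1$ with that direction.
Since $\dim Z_F \geq 2$, they form a connected set containing two opposite directions.
The rays in these directions all leave $X$, and their exit points form a connected set.
This set is covered by the locally finite family of closed sets $H_\beta \cap Z_F$ with $\beta \notin F$.
Roots outside $F$ whose mirrors have a common point on $Z_F$ are mutually adjacent vertices of $\mathcal{G}_F$.
Hence all the exit points lie on the mirrors of one component of $\mathcal{G}_F$.
That component has angular diameter $\pi$, contrary to the choice of $o$.
\end{proof}

The set of roots in a piece $M$ is determined by the orthogonal projection of $L$ to $KM$, which lies between $M$ and its dual lattice.
By Lemma \ref{lem:vol}(3), there are thus finitely many pieces up to isometries respecting the roots, even as $L$ varies.

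\begin{proof}[Proof of Theorem \ref{thm:structure}]
Take the list of the groups $W_M$ of all pieces.
Every standard $(n-1)$-component is a single piece, so the first claim follows from Proposition \ref{prop:tree} for $r = n-2,\dots,0$.
For $r = 0$ it says that $W$ is the free product of the groups of the standard $1$-components.
If there is one, there are infinitely many, by Proposition \ref{prop:many} with $F = 0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: Construction of the isomorphisms}
\label{sec:iso}

\subsection{Types}
\label{sec:types}

From now on, isometries between pieces are required to respect the sets of roots and, for Lorentzian pieces, the sheets $Z_M$.
Let $\mathcal{F}$ be a finite set of representatives for the pieces of all the lattices $L$.
A \emph{marking} is an isometry $f$ from some $M \in \mathcal{F}$ onto a piece of $L$.
A \emph{face map} $j \colon M_0 \to M$ between members of $\mathcal{F}$ is an isometry onto $M$ or onto a definite rooted sublattice of $M$.
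If $f$ is a marking, so is $fj$.
The group $\operatorname{Aut}(M)$ is finite or acts properly and cocompactly on $Z_M$.
It is therefore finitely generated and has finitely many orbits on the face maps into $M$.
Hence all face maps are composites of finitely many of them.

By Lemma \ref{lem:vol}(3),(4), there is a constant $b \geq 1$ such that, for small Lorentzian lattices $M \subsetneq M'$, the lattice $M' \cap M^{\perp}$ contains a vector $v \neq 0$ with $\Tr(v,v) \leq b$.
Call such vectors of a definite lattice \emph{short}.
By a packing argument, a definite lattice of rank at most $n$ has at most a constant number $\nu$ of short vectors.
Call a prime $\pp$ \emph{good} if $\pp \nmid 2$, if $M_\pp$ is unimodular for all $M \in \mathcal{F}$, and if $|\OO/\pp| > \max(4\nu+3,\,b^{[K:\mathbb{Q}]})$.
The finite set of other primes is independent of $L$.
For a short vector $v$, the number $(v,v)$ is a unit at every good prime.

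Put $\widehat{G} = \prod_\pp SO(L_\pp)$.
This group acts on the isometric embeddings of $\prod_\pp M_\pp$ into $\prod_\pp L_\pp$, among which are the markings of $M$.

\begin{lem}
\label{lem:local}
The markings lie in a bounded number of $\widehat{G}$-orbits.
The markings of rank $n-1$ lie in a bounded number of $O^+(L)$-orbits.
\end{lem}
\begin{proof}
At a good prime, the image of $M_\pp$ is an orthogonal summand with nonzero complement.
By Proposition \ref{prop:spin}(4), there is only one $SO(L_\pp)$-orbit of embeddings.

At any other prime, let $f,g \colon M_\pp \to L_\pp$ be congruent modulo $\pp^e$.
Choose an orthogonal basis $v_1,\dots,v_k$ of $K_\pp M$ inside $M_\pp$, and put $x = f(v_1)$ and $y = g(v_1)$.
For large $e$, the rotation $s_{x+y}s_x$ is defined and maps $x$ to $y$.
The formula for reflections shows that it is congruent to the identity modulo $\pp^{e-e_0}$ on $L_\pp$, where $e_0$ depends only on $\pp$ and $(v_1,v_1)$.
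Repeat this with $v_2,\dots,v_k$; each new rotation fixes the vectors already matched.
Thus $f$ and $g$ are in one orbit as soon as $e$ exceeds a constant, and the number of orbits is bounded.

Finally, let $f$ and $g = kf$ be markings of rank $n-1$, with $k \in \widehat{G}$.
There is $\gamma \in SO(V)$ with $\gamma f = g$.
The rotation $\gamma^{-1}k$ fixes a nondegenerate hyperplane pointwise, so $k = \gamma \in SO(L)$.
The second claim follows.
\end{proof}

The number of $O^+(L)$-orbits need not be bounded in lower rank, so we use a coarser equivalence.
Let $\mathcal{I} \subseteq \mathbb{A}^{\times}$ be the intersection of the subgroup
\[
K^{\times}(\mathbb{A}^{\times})^2\prod_{\pp \text{ good}}\OO_\pp^{\times}
\]
with the subgroups $K^{\times}N_{E/K}(\mathbb{A}_E^{\times})$, where $E = K(\sqrt{-\det V \det KM})$ and $M$ runs over the pieces of $L$ of rank $n-2$.
At most $|\mathcal{F}|$ fields $E$ occur, so $\mathcal{I}$ has bounded index.
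Hence $\widehat{G}_0 = \{k \in \widehat{G} \mid \theta(k) \in \mathcal{I}\}$ has bounded index in $\widehat{G}$.
It is normalized by $O^+(L)$.

\begin{defn}
A marking is \emph{exceptional} if its image belongs to an $(n-2)$-block with more than one member.
Two markings of $M$ have the same \emph{type}, written $f \sim g$, if both are exceptional and $g \in O^+(L)f$, or if neither is exceptional and $g \in O^+(L)\widehat{G}_0 f$.
\end{defn}

Types are preserved by $O^+(L)$, and $f \sim g$ implies $fj \sim gj$.
Every exceptional marking has the form $gj$, with $g$ of rank $n-1$ and $j$ in a fixed finite set.
So the number of types is bounded, by Lemma \ref{lem:local}.
To prove their main property we need the following lemma.

\begin{lem}
\label{lem:noshort}
Let $N$ be a definite lattice of rank at most $n$, and let $\pp$ be a good prime at which $N_\pp$ has at least two non-unimodular Jordan components.
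There is $\tau \in SO(K_\pp N)$ of trivial spinor norm such that the lattice $\tau N$, which differs from $N$ only at $\pp$, has no short vector.
\end{lem}
\begin{proof}
Let $\pi$ be a uniformizer.
Since some Jordan component has scale divisible by $\pp^2$, we can write $N_\pp = N' \perp \OO_\pp\pi y$ with $(y,y) \in \OO_\pp$.
Let $N^+ \supseteq N$ be the integral lattice obtained by replacing $N_\pp$ with $N' \perp \OO_\pp y$.
Write $c(v)$ for the coefficient of $y$ in $v \in N^+_\pp$, so that $v \in N_\pp$ if and only if $c(v) \in \pp$.

Let $N_0$ be a unimodular Jordan component of $N'$.
If $N_0 = 0$, then $N$ has no short vector.
Otherwise, every short $v \in N^+$ with $c(v) \in \pp$ has a component in $N_0$ which is nonzero modulo $\pp$.
As $q = |\OO/\pp| > \nu+2$, there is $x \in N_0$ for which $(x,x)$ and all these products $(v,x)$ are units.
Put $\eta = (y,y)/(x,x)$ and $a(v) = (v,x)/(x,x)$.

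For at least $(q-3)/2$ residues $\lambda$ modulo $\pp$, the number $1+\eta\lambda^2$ is the square of a unit.
For such $\lambda$, the rotation $\sigma = s_{x+\lambda y}s_x$ preserves $N^+_\pp$, has trivial spinor norm, and satisfies
\[
c(\sigma v) = \frac{c(v) + 2a(v)\lambda - c(v)\eta\lambda^2}{1+\eta\lambda^2} .
\]
For each short $v \in N^+$, the numerator is a nonzero polynomial in $\lambda$ modulo $\pp$.
Since $(q-3)/2 > 2\nu$, we can choose $\lambda$ so that $\sigma v \notin N_\pp$ for all of them.
Take $\tau = \sigma^{-1}$.
\end{proof}

\begin{prop}
\label{prop:extend}
Let $f$ be a marking of $M$, and let $j \colon M_0 \to M$ be a face map with $M_0$ of rank at most $n-3$.
For every marking $g_0 \sim fj$, there is a marking $g \sim f$ with $gj = g_0$.
\end{prop}
\begin{proof}
We may assume that $j$ is not surjective, so that $M_0$ is definite.
After applying an element of $O^+(L)$, we may also assume that $g_0 = kfj$ with $k \in \widehat{G}_0$.
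Let $U \subseteq U_0$ be the orthogonal complements of $f(M)$ and $fj(M_0)$ in $V$.
The space $U_0$ has dimension at least $3$ and is indefinite at the given place.
By Witt's theorem there is an isometry $\gamma$ of $V$ with $\gamma fj = g_0$.
Multiplying it by reflections in vectors of $U_0$, we arrange that $\gamma \in SO(V)$ and that $\theta(\gamma)$ is totally positive.
Then $\sigma = \gamma^{-1}k$ lies in $SO(U_{0,\mathbb{A}_f})$, and $\theta(\sigma) \in \mathcal{I}$.

In each of the two cases below, we find $\delta \in SO(U_0)$ and $\tau \in SO(U_{0,\mathbb{A}_f})$ with $\theta(\sigma) = \theta(\delta)\theta(\tau)$.
Strong approximation, applied to $\delta^{-1}\sigma\tau^{-1}$, then gives $\sigma = \delta\delta'\tau u$, where $\delta' \in SO(U_0)$ and $u \in SO(U_{0,\mathbb{A}_f}) \cap \widehat{G}$ have trivial spinor norms.
Putting $\gamma' = \gamma\delta\delta' \in SO(V)$, we obtain
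\begin{equation}
\label{eq:approx}
\gamma' fj = g_0 , \qquad \gamma'\tau = ku^{-1} \in \widehat{G}_0 .
\end{equation}
Moreover, $\gamma'$ preserves $\HH$ if $\theta(\delta)$ is totally positive.

\emph{Case 1: at every good prime, $L_\pp$ has at most one non-unimodular Jordan component.}
Then $(L \cap U_0)_\pp$ is a summand of $L_\pp$ with at most two Jordan components, one of which has rank at least $2$.
Since $\theta(\sigma) \in \mathcal{I}$, it is, modulo squares, the product of a totally positive element of $K$ and of units at good primes.
By Proposition \ref{prop:spin}(1),(4), we can take $\theta(\delta)$ totally positive and $\tau \in \widehat{G}$.
Then $\gamma' \in O^+(L)$ by \eqref{eq:approx}, and $g = \gamma' f$ is as required.

\emph{Case 2: at some good prime $\pp$, there are at least two such components.}
Since the pieces are unimodular at $\pp$, they all have rank at most $n-2$, and no marking is exceptional.
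We choose $\tau$ in $SO(U_{\mathbb{A}_f})$.
If $\dim U \geq 3$, this is possible with $\delta = 1$.
If $\dim U = 2$, write $\theta(\sigma) = aN_{E/K}(z)$ with $a \in K^{\times}$ and $z \in \mathbb{A}_E^{\times}$, where $E = K(\sqrt{-\det U})$.
At each real place where $U$ is definite, $E$ is complex and so $a$ is positive.
By Proposition \ref{prop:spin}(1),(3), there are $\delta$ and $\tau$ as required, with $\theta(\delta) = a$.
In both situations, $\theta(\delta)$ is totally positive if $M$ is Lorentzian.
For such $M$ the lattice $L \cap U$ is definite, and we use Lemma \ref{lem:noshort} to change $\tau$ at $\pp$, keeping $\theta(\tau)$, so that $\tau(L \cap U)$ has no short vector.

Now form $\gamma'$ and put $g = \gamma' f = \gamma'\tau f$.
This embedding is defined over $K$ and lies in $\widehat{G}_0 f$ by \eqref{eq:approx}.
So it maps $M$ onto a primitive sublattice of $L$ and respects the roots, these being local conditions.
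If $M$ is definite, $g(M)$ is a piece.
If $M$ is Lorentzian, $g$ respects the sheets, and the orthogonal complement of $g(M)$ in $L$ is $\gamma'\tau(L \cap U)$.
As this has no short vector, $g(M)$ is a maximal small sublattice.
Thus $g$ is a marking with $g \sim f$ and $gj = g_0$.
\end{proof}

\subsection{The data attached to a lattice}
\label{sec:data}

Propositions \ref{prop:many} and \ref{prop:extend} say nothing about pieces of rank $n-2$, so we record more information on them.
Let $A$ be the stabilizer of $P$ in $O^+(L)$, so that $O^+(L) = W \rtimes A$.
For each $M \in \mathcal{F}$, fix the simple roots of a chamber of $W_M$.
Call a marking or a face map \emph{based} if it sends simple roots to simple roots.
Every marking has a based $W$-translate.
The group of based automorphisms of a Lorentzian $M$ is a quotient of $\operatorname{Aut}(M)$ and acts cocompactly on the chamber.
Hence, as before, there are finitely many based face maps up to based automorphisms, and all are composites of finitely many.

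Two based markings of rank $n-1$ in the same $O^+(L)$-orbit are in the same $A$-orbit.
Indeed, if $f$ and $wf$ are based with $w \in W$, then $w$ lies in the group of the image of $f$ by Lemma \ref{lem:block} and preserves its simple roots, so $w = 1$.
By Lemma \ref{lem:block} again, every based exceptional marking is of the form $gj$, with $g$ based of rank $n-1$ and $j$ based.
Therefore the based exceptional markings form a bounded number of $A$-orbits.

Let $\omega$ be such an orbit of markings of $M$, of rank $n-1$, and let $j \colon M_0 \to M$ be a based face map of rank $n-2$.
Fix $f_0 \in \omega j$, with image $F$.
Let $\mu(\omega,j)$ be the number of pieces $g(M)$ with $g \in \omega$ and $gj = f_0$.
These pieces form one orbit of $A \cap \Gamma_F$, which is a discrete group of isometries of the line $Z_F$.
The stabilizer of $g(M)$ fixes the point $Z_F \cap Z_{g(M)}$.
Hence $\mu(\omega,j) \in \{1,2,\infty\}$.

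\begin{defn}
The \emph{data} of $L$ consist of:
\begin{itemize}
\item the set of types of markings of each $M \in \mathcal{F}$, with the action of the face maps;
\item the set of $A$-orbits of based exceptional markings of each $M$, with the action of the based face maps between lattices of rank at least $n-2$;
\item the type of each of these $A$-orbits, and the numbers $\mu(\omega,j)$.
\end{itemize}
\end{defn}

The sets have bounded size, the actions are determined by finitely many maps, and $\mu$ is determined by its values on finitely many $j$.
So there are finitely many possible data up to isomorphism.
It remains to prove that two lattices $L$ and $L'$ with the same data have isomorphic reflection groups.

We identify their data.
An isometry between pieces of $L$ and $L'$ is \emph{type-preserving} if it equals $f'f^{-1}$ for markings $f$ and $f'$ of the same type.
This property is kept under restriction to smaller pieces, and under composition with $O^+(L)$ and $O^+(L')$.
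An isometry $\varphi$ between pieces induces the isomorphism $s_\alpha \mapsto s_{\varphi(\alpha)}$ of their groups.
For $r$-blocks $\mathfrak{B}$ of $L$ and $\mathfrak{B}'$ of $L'$, call an isomorphism $W_{\mathfrak{B}} \to W_{\mathfrak{B}'}$ \emph{admissible} if there is a bijection $G \mapsto G'$ from $\mathfrak{B}$ to $\mathfrak{B}'$ such that its restriction to each $W_G$ is induced by a type-preserving isometry $G \to G'$.

\begin{prop}
\label{prop:induction}
Let $0 \leq r \leq n-2$.
The isomorphism induced by a type-preserving isometry between pieces of rank at least $r$ extends to an admissible isomorphism between the groups of their $r$-blocks.
\end{prop}

For $r = 0$ and the zero pieces, this gives Theorem \ref{thm:main}.
We prove the proposition by descending induction on $r$.

\subsection{The case $r = n-2$}

Let the isometry be $f'f^{-1}$.
The data tell which types are exceptional.
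If the type of $f$ and $f'$ is not, both blocks are single pieces and there is nothing to prove.
Otherwise the type is a single orbit.
After applying elements of $O^+(L)$ and $O^+(L')$, we may then assume that $f$ and $f'$ are based and lie in corresponding $A$-orbits.
Let $\mathcal{C}$ and $\mathcal{C}'$ be the standard $(n-2)$-components of their images.
The vertices of the trees $T(\mathcal{C})$ and $T(\mathcal{C}')$ are single pieces.

Starting from $f'f^{-1}$ and proceeding outwards, we construct an isomorphism of these trees, together with isometries between matched vertices which are compatible with inclusions.
Each isometry will have the form $g'g^{-1}$, with $g$ and $g'$ based and in corresponding $A$-orbits.
At a vertex of rank $n-1$, the isometry already matches the neighbours, and its restrictions have the required form.
At a vertex $F$ of rank $n-2$, with marking $f_0$, the neighbours are divided into classes indexed by the pairs $(\omega,j)$ with $f_0 \in \omega j$, taken up to based automorphisms.
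The class of $(\omega,j)$ has $\mu(\omega,j)$ members in both lattices.
The neighbour from which we reached $F$, if any, has been matched within its class.
So the remaining neighbours can be matched class by class.

By Proposition \ref{prop:tree}(2), these isometries define an isomorphism $W_{\mathcal{C}} \to W_{\mathcal{C}'}$.
It is admissible by Lemma \ref{lem:block}.

\subsection{The case $r \leq n-3$}

Let $\mathfrak{B}$ be an $r$-block.
Its \emph{parts} are the $(r+1)$-blocks contained in it and the sets $\{F\}$ with $F \in \mathfrak{B}$ of rank $r$.
A \emph{face} of a part is a piece of rank $r$ contained in one of its members.

\begin{defn}
Let $\mathfrak{D}_0,\mathfrak{D}_1,\dots$ be a finite or infinite sequence of parts, in which $\mathfrak{D}_i$ is an $(r+1)$-block for $i \geq 1$.
Let $Q_i$ be generated by $W_{\mathfrak{D}_0},\dots,W_{\mathfrak{D}_i}$.
A \emph{face of $Q_i$} is a $Q_i$-translate of a face of one of $\mathfrak{D}_0,\dots,\mathfrak{D}_i$.
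The sequence is a \emph{tower} if:
\begin{itemize}
\item for each $i \geq 1$, we have $Q_i = Q_{i-1} *_{W_{F_i}} W_{\mathfrak{D}_i}$ for a common face $F_i$ of $Q_{i-1}$ and $\mathfrak{D}_i$;
\item $\bigcup_i Q_i = W_{\mathfrak{B}}$, and each $(r+1)$-block in $\mathfrak{B}$ is a $W_{\mathfrak{B}}$-translate of exactly one $\mathfrak{D}_i$.
\end{itemize}
\end{defn}

Every part is the first term of a tower.
Indeed, after translating by $W$ it corresponds to a vertex of a countable tree $T(\mathcal{C})$.
List the other vertices which are $(r+1)$-components, so that each comes after those between it and the starting vertex.
Their blocks complete a tower, by Proposition \ref{prop:tree}(2) and Lemma \ref{lem:block}.

The next lemma twists a later term of a tower into a prescribed position.

\begin{lem}
\label{lem:exchange}
Let a tower be given, let $f_0$ be a marking of a face $F$ of $Q_k$, and let $g$ be a marking of rank greater than $r$ with $gj = f_0$.
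Then there are a marking $g_1 \sim g$ with $g_1 j = f_0$, and an index $l > k$, with the following properties.
The $(r+1)$-block $\mathfrak{E}$ of the image of $g_1$ is a $Q_{l-1}$-translate of $\mathfrak{D}_l$, and
\[
\mathfrak{D}_0,\dots,\mathfrak{D}_k,\ \mathfrak{E},\ \mathfrak{D}_{k+1},\dots,\mathfrak{D}_{l-1},\ \mathfrak{D}_{l+1},\dots
\]
is a tower in which $\mathfrak{E}$ is attached along $F$.
\end{lem}
\begin{proof}
In an amalgam, a subgroup of a factor which fixes a second vertex of the Bass--Serre tree is conjugate, within that factor, into the amalgamated subgroup.
Also, for pieces of rank $r$, an inclusion $W_G \subseteq W_{G'}$ forces $G = G'$.
Hence two pieces of rank $r$ whose groups lie in $Q_{i-1}$, and which are $Q_i$-translates of each other, are already $Q_{i-1}$-translates of each other.
By induction, the same is true if they are $W_{\mathfrak{B}}$-translates of each other.

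The stabilizer $N$ of $F$ in $W_{\mathfrak{B}}$ has finite image in $\operatorname{Aut}(F)$.
Choose $m \geq k$ such that $N \cap Q_m$ has the same image.
By Proposition \ref{prop:many}, there is $\gamma \in \Gamma_F$ such that the $(r+1)$-block of the image of $\gamma g$ is $w\mathfrak{D}_l$, with $w \in W_{\mathfrak{B}}$ and $l > m$.
The piece $F$ is a face of $Q_{l-1}$, and $w^{-1}F$ is a face of $\mathfrak{D}_l$.
By the first paragraph they are $Q_l$-translates of each other, and so
\[
F = uF_l , \qquad w^{-1}F = u'F_l \qquad \text{for some } u \in Q_{l-1},\ u' \in W_{\mathfrak{D}_l} .
\]
The element $z = u(wu')^{-1}$ lies in $N$ and maps $w\mathfrak{D}_l$ to $u\mathfrak{D}_l$.
Choose $v \in N \cap Q_m$ such that $vz$ fixes $F$ pointwise, and put $g_1 = vz\gamma g$.
Then $g_1 \sim g$, $g_1 j = f_0$ and $\mathfrak{E} = vu\mathfrak{D}_l$.

Conjugating the decomposition of $Q_l$ by $vu \in Q_{l-1}$ gives $Q_l = Q_{l-1} *_{W_F} W_{\mathfrak{E}}$.
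Since $W_F \subseteq Q_k$, it follows that $\langle Q_i,W_{\mathfrak{E}} \rangle = Q_i *_{W_F} W_{\mathfrak{E}}$ for $k \leq i < l$.
For $k < i < l$, this group is the amalgam of $\langle Q_{i-1},W_{\mathfrak{E}} \rangle$ and $W_{\mathfrak{D}_i}$ over $W_{F_i}$.
The groups $Q_i$ with $i \geq l$ and their faces are unchanged.
So the new sequence is a tower.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:induction} for $r \leq n-3$]
Let $\mathfrak{B}$ and $\mathfrak{B}'$ be the two $r$-blocks.
Choose towers for them which begin with the parts containing the two given pieces.
We construct compatible isomorphisms $\psi_k \colon Q_k \to Q'_k$ which restrict to admissible isomorphisms $W_{\mathfrak{D}_i} \to W_{\mathfrak{D}'_i}$ for $i \leq k$.
In passing from $k$ to $k+1$, we may change the towers beyond their $k$-th terms.
The map $\psi_0$ is induced by the given isometry if the pieces have rank $r$, and is provided by the induction hypothesis otherwise.

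Suppose that $\psi_k$ is constructed and that $\mathfrak{D}_{k+1}$ exists, and put $F = F_{k+1}$.
Since $F$ is a face of $Q_k$, the restriction of $\psi_k$ to $W_F$ is induced by a type-preserving isometry $f'_0f_0^{-1}$ onto a face $F'$ of $Q'_k$.
Take a marking $g$ of a member of $\mathfrak{D}_{k+1}$ containing $F$, and write $f_0 = gj$.
As the data agree, $L'$ has a marking of the same type as $g$, and its composite with $j$ has the type of $f'_0$.
By Proposition \ref{prop:extend}, there is such a marking $g'$ with $g'j = f'_0$.
By Lemma \ref{lem:exchange}, we can change $g'$ and the second tower so that $\mathfrak{D}'_{k+1}$ contains the image of $g'$ and is attached along $F'$.
The induction hypothesis, applied to $g'g^{-1}$, gives an admissible isomorphism $W_{\mathfrak{D}_{k+1}} \to W_{\mathfrak{D}'_{k+1}}$.
It agrees with $\psi_k$ on $W_F$, so the two maps define an isomorphism $\psi_{k+1}$ of the amalgams.

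The same step can be made with the roles of $L$ and $L'$ exchanged, and we alternate between the two.
In particular, neither tower can end before the other.
We check that the limiting sequences are towers.
Let $w \in W_{\mathfrak{B}}$, and at stage $k$ let $m$ be the least index with $w \in Q_m$.
As long as $m > k$, a step which changes the first tower increases $m$ by at most one, while any other step leaves $m$ unchanged.
Thus $m-k$ never increases, and decreases at every second step, so that eventually $w \in Q_k$.
The same argument applies to the position in the tower of any given orbit of $(r+1)$-blocks, and to the second tower.

The union $\psi$ of the $\psi_k$ is therefore an isomorphism $W_{\mathfrak{B}} \to W_{\mathfrak{B}'}$.
Every member of $\mathfrak{B}$ is a $W_{\mathfrak{B}}$-translate of a member or a face of some $\mathfrak{D}_i$, and likewise for $\mathfrak{B}'$.
Since types are invariant under the reflection groups, $\psi$ is admissible.
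\end{proof}

Theorem \ref{thm:main} is now proved.

\section{A counterexample for the isotropic case}
\label{sec:counter}

Let $K = \mathbb{Q}$ and $\mathcal{N} = \{2\}$.
For an odd prime $p$, consider the lattice $L^{(p)} = \langle 2 \rangle^{3} \oplus \langle -2p^2 \rangle$.
We show that the groups $W(L^{(p)})$ lie in infinitely many isomorphism classes.
With the sign reversed, these lattices are Picard lattices of K3 surfaces \cite[Corollary 2.9]{Mor}.
So neither Theorem \ref{thm:main} nor Corollary \ref{cor:K3} holds without its hypothesis.

We first define an invariant of an abstract group $W$.
Form the graph whose vertices are the subgroups maximal among those containing $\mathbb{Z}^2$ with finite index, two being adjacent if their intersection has order $4$.
Call a vertex \emph{special} if it contains a subgroup of order $4$ which lies in a subgroup of $W$ of order $8$.
Let $\delta(W)$ be the supremum of the finite distances from vertices to the set of special vertices.

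Let $\Lambda = \mathbb{Z}^4$ with the form $x_1^2 + x_2^2 + x_3^2 - x_4^2$, and put $v = (0,0,0,1)$.
After halving its form, $L^{(p)}$ becomes $\{x \in \Lambda \mid (x,v) \equiv 0 \bmod p\}$, and its roots become its vectors of norm $1$.
Distinct mirrors which meet are perpendicular.
For a primitive isotropic $e \in \Lambda$, the stabilizer $W_e$ of $e$ in $W = W(L^{(p)})$ is generated by the reflections in the roots orthogonal to $e$, since a small horoball at $e$ meets no other mirror.
If $\alpha$ is such a root, so is $\alpha + pe$.
Hence the vertices of the graph are the groups $W_e \cong D_\infty \times D_\infty$, where $e$ is orthogonal to a pair of orthogonal roots $\alpha,\beta$.

For such a pair, $N = \Lambda \cap \{\alpha,\beta\}^{\perp}$ is an indefinite unimodular plane.
It has a second primitive isotropic vector $e'$, unique up to sign, and the neighbours of $W_e$ are exactly the groups $W_{e'}$ arising in this way.
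We have $(e,e') = \pm 1$ if $N$ is even, and $(e,e') = \pm 2$ if $N$ is odd.
Both cases occur at every vertex.
Indeed, a characteristic vector of $\Lambda$ is $\alpha+\beta$ if $N$ is even and $\alpha+\beta+e$ if $N$ is odd, so replacing $\alpha$ by $\alpha+pe$ changes the parity of $N$.

Put $a(e) = (e,v) \bmod p$.
Modulo $p$, the vector $v$ lies in the span of $e$ and $e'$.
This gives $-1 = (v,v) \equiv 2a(e)a(e')/(e,e')$.
Thus, if $a(e) = \pm 2^k$, the values of $a$ at the neighbours of $W_e$ are, up to sign, exactly $2^{-k}$ and $2^{-k-1}$.

The vertex $W_e$ is special if and only if $\alpha$ and $\beta$ can be chosen so that $N$ contains a root $\gamma$.
Then $N = \mathbb{Z}\gamma \perp \mathbb{Z}u$ with $(u,u) = -1$.
Here $v \equiv \pm u$ modulo $p$ and $e = \pm u \pm \gamma$, so $a(e) = \pm 1$.
The vertex given by $e = (0,0,1,1)$ is special.

Let $m$ be the order of $2$ in $\mathbb{F}_p^{\times}/\{\pm 1\}$, so that $m \geq \log_2(p-1)$.
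Every exponent $k \in \mathbb{Z}/m$ occurs in the connected component of this special vertex.
The distance from $k$ to $0$ in the cycle $\mathbb{Z}/m$ changes by at most one along an edge, and vanishes at special vertices.
Hence $\delta(W) \geq \lfloor m/2 \rfloor$.
On the other hand, $\delta(W)$ is finite, because $O^+(L^{(p)})$ acts on the graph and has finitely many orbits of cusps.
Therefore $\delta(W(L^{(p)}))$ takes infinitely many values, which proves the claim.

\begin{thebibliography}{99}
\bibitem{ABSW} I. Agol, M. Belolipetsky, P. Storm and K. Whyte, Finiteness of arithmetic hyperbolic reflection groups, Groups Geom. Dyn. 2 (2008) 481--498.
\bibitem{All} D. Allcock, Infinitely many hyperbolic Coxeter groups through dimension 19, Geom. Topol. 10 (2006) 737--758.
\bibitem{BK} N. Bogachev and A. Kolpakov, Thin hyperbolic reflection groups, arXiv:2112.14642.
\bibitem{Bor} R. E. Borcherds, Coxeter groups, Lorentzian lattices, and K3 surfaces, Internat. Math. Res. Notices (1998) 1011--1031.
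\bibitem{BHC} A. Borel and Harish-Chandra, Arithmetic subgroups of algebraic groups, Ann. of Math. 75 (1962) 485--535.
\bibitem{BMMN} N. Brady, J. P. McCammond, B. M\"uhlherr and W. D. Neumann, Rigidity of Coxeter groups and Artin groups, Geom. Dedicata 94 (2002) 91--109.
\bibitem{BH} B. Brink and R. B. Howlett, Normalizers of parabolic subgroups in Coxeter groups, Invent. Math. 136 (1999) 323--351.
\bibitem{Con} J. H. Conway, The automorphism group of the 26-dimensional even unimodular Lorentzian lattice, J. Algebra 80 (1983) 159--163.
\bibitem{Deo} V. V. Deodhar, On the root system of a Coxeter group, Comm. Algebra 10 (1982) 611--630.
\bibitem{Fio} E. Fioravanti, The Twist Conjecture and the Isomorphism Problem for Coxeter groups, arXiv:2608.28348.
\bibitem{FH} D. Fisher and S. Hurtado, A new proof of finiteness of maximal arithmetic reflection groups, arXiv:2207.00258.
\bibitem{Hsi} J. S. Hsia, Representations by spinor genera, Pacific J. Math. 63 (1976) 147--152.
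\bibitem{MT} M. Mihalik and S. Tschantz, Visual decompositions of Coxeter groups, Groups Geom. Dyn. 3 (2009) 173--198.
\bibitem{Mor} D. R. Morrison, On K3 surfaces with large Picard number, Invent. Math. 75 (1984) 105--121.
\bibitem{Nik81} V. V. Nikulin, On arithmetic groups generated by reflections in Lobachevskii spaces, Math. USSR-Izv. 16 (1981) 573--601.
\bibitem{Nik96} V. V. Nikulin, Reflection groups in hyperbolic spaces and the denominator formula for Lorentzian Kac--Moody Lie algebras, arXiv:alg-geom/9503003.
\bibitem{Nik07} V. V. Nikulin, Finiteness of the number of arithmetic groups generated by reflections in Lobachevsky spaces, Izv. Math. 71 (2007) 53--56.
\bibitem{Nui} K. Nuida, On finite factors of centralizers of parabolic subgroups in Coxeter groups, arXiv preprint, January 2012.
\bibitem{OM} O. T. O'Meara, Introduction to Quadratic Forms, Springer, 1963.
\bibitem{PS} I. I. Piatetski-Shapiro and I. R. Shafarevich, A Torelli theorem for algebraic surfaces of type K3, Math. USSR-Izv. 5 (1971) 547--588.
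\bibitem{RT} J. Ratcliffe and S. Tschantz, Chordal Coxeter groups, arXiv:math/0607301.
\bibitem{Vin} E. B. Vinberg, Hyperbolic reflection groups, Russian Math. Surveys 40 (1985) 31--75.
\end{thebibliography}

\end{document}
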